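\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\A{{\mathbf A}}
\def\dist{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title{\bf A priori bounds for Lane--Emden equations in H\"older domains:
the threshold exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge2$, let $p>1$ satisfy $(d-2)p<d+2$, and let $D\subset\R^d$ be a
bounded domain. We study the non-negative solutions of
$$
-\Delta u=u^p \ \hbox{ in } D,\qquad u=0\ \hbox{ on }\partial D .
$$
Gidas and Spruck showed that they are uniformly bounded if $\partial D$ is
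$C^1$. We prove this whenever $\partial D$ is locally a graph with modulus of
continuity $o(\sqrt t)$, and so in all $C^\gamma$ domains with $\gamma>1/2$.
For every $d\ge3$ and every $p$ we construct a $C^{1/2}$ domain in which the
bound fails. In the plane it holds in every domain with continuous boundary.
The first result extends to Lane--Emden systems. The main tool is a lower bound
for the vertical derivative of the Dirichlet heat kernel of an epigraph.
\end{abstract}

\section{Introduction}

Let $d\ge 2$, let $p>1$ satisfy $(d-2)p<d+2$, and let $D\subset\R^d$ be a
bounded domain. Consider the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u\ge0\quad\hbox{in }D,\qquad u=0\quad\hbox{on }\partial D .
\end{equation}
We say that \eqref{LE} has an \emph{a priori bound} in $D$ if one constant
bounds all its solutions. Such a bound supplies the compactness needed in
degree theory and in continuation arguments. Gidas and Spruck \cite{GS1}
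obtained it for $C^1$ domains. They rescaled an unbounded sequence of solutions
and applied Liouville theorems in $\R^d$ (see \cite{GS2}) and in the
half-space.

This paper determines how much H\"older regularity of $\partial D$ the bound
requires. Other classical approaches are due to Brezis and Turner \cite{BT},
for smaller $p$, and to de Figueiredo, Lions and Nussbaum \cite{FLN}. The latter
was extended to systems in convex domains in \cite{CFM}. McKenna and Reichel
\cite{MR} treated Lipschitz domains, for $p$ below an exponent that depends on
the corners and is smaller than the Sobolev exponent. Dai and Qin \cite{DQ}
reached the Sobolev exponent in domains whose blow-ups are cones. In an
arbitrary domain one has the estimate
$u\le C\dist(\cdot,\partial D)^{-2/(p-1)}$ of Pol\'a\v cik, Quittner and
Souplet \cite{PQS}, which degenerates at the boundary.

Below the Lipschitz class the rescaling argument breaks down. The blow-ups of a
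cusp include slabs or cylinders, and these do carry bounded positive solutions.
To our knowledge, the validity of the bound in general $C^\gamma$ domains had
not been decided for any $\gamma<1$.

Our starting point is the gradient lower bound of Chen, Ren and Yang
\cite[Section 5]{CRY}, which builds on Bogdan, Kulczycki and Nowak \cite{BKN}.
They translate the trajectories of a process vertically to get monotonicity
above a Lipschitz graph. They make the monotonicity quantitative with the
Harnack inequality, and the resulting gain absorbs lower order errors at small
scales. We apply this scheme to the Brownian bridge above a continuous graph.
The Harnack inequality is replaced by a one-sided version, and the Lipschitz
geometry by the Gaussian isoperimetric inequality. No boundary Harnack principle
is needed.

To state the results we fix some notation. We write $x=(\tilde x,x_d)$,
$e=(0,\dots,0,1)$, $B_r=B(0,r)$ and $t_+=\max\{t,0\}$. The epigraph of a
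continuous function $\Gamma:\R^{d-1}\to\R$ is
$\Omega_\Gamma:=\{x:x_d>\Gamma(\tilde x)\}$.

\begin{defi}\rm
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing with $\omega(0+)=0$. We
say that $\partial D$ \emph{has modulus} $\omega$ if each point of $\partial D$
has a neighborhood in which $D$ coincides, in some orthonormal coordinates, with
an epigraph $\Omega_\Gamma$ such that
$|\Gamma(\tilde x)-\Gamma(\tilde y)|\le\omega(|\tilde x-\tilde y|)$. If this
holds for some $\omega$, then $D$ \emph{has continuous boundary}. If it holds
for $\omega(t)=Ct^\gamma$, then $D$ is a \emph{$C^\gamma$ domain}.
\end{defi}

We work with the system
\begin{equation}\label{sys}
-\Delta u=f(v),\quad -\Delta v=g(u)\quad\hbox{in }D,\qquad
u=v=0\quad\hbox{on }\partial D,
\end{equation}
which contains the scalar equation as the case $f=g$, $u=v$. A \emph{solution}
is a weak solution with non-negative components in $H^1_0(D)\cap L^\infty(D)$.
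The components are continuous in $D$, and we extend them by zero to $\R^d$.

\medskip
\noindent\textbf{Assumption 1.} The functions $f,g:[0,\infty)\to[0,\infty)$ are
continuous, and $f(t)/t^p\to1$ and $g(t)/t^q\to1$ as $t\to\infty$, where
$p,q>0$, $pq>1$ and
$$
\frac1{p+1}+\frac1{q+1}>\frac{d-2}{d}.
$$

\noindent\textbf{Assumption 2.} The system $-\Delta U=V^p$, $-\Delta V=U^q$ has
no bounded positive classical solution in $\R^d$.

\medskip
Assumption 2 is trivial if $d=2$. It is known to follow from Assumption 1 if
$p=q$ \cite{FF} or $d\le4$ \cite{So}. That it always follows is the Lane--Emden
conjecture for bounded solutions, for which a proof is given in the recent
preprint \cite{OA}. Our statements about \eqref{LE} do not depend on that
preprint.

\begin{thm}[A priori bound]\label{T1}
Let Assumptions 1 and 2 hold. Let $D$ be a bounded domain whose boundary has a
modulus $\omega$ with $\omega(t)/\sqrt t\to0$ as $t\downarrow0$. Then there is
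$C_1=C_1(D,f,g)$ such that $\|u\|_\infty+\|v\|_\infty\le C_1$ for every solution
of \eqref{sys}.
\end{thm}

For the scalar problem in the plane, any modulus will do.

\begin{thm}\label{T2}
If $d=2$ and $p>1$, then \eqref{LE} has an a priori bound in every bounded
domain with continuous boundary.
\end{thm}

In higher dimensions $o(\sqrt t)$ cannot be replaced by $O(\sqrt t)$. We show
this for the scalar equation, and do not discuss sharpness when $p\ne q$.

\begin{thm}\label{T3}
For every $d\ge3$ and $p>1$ there is a bounded $C^{1/2}$ domain $D\subset\R^d$
in which \eqref{LE} has positive solutions $u_j\in C^2(D)\cap C(\overline D)$
with $\|u_j\|_\infty\to\infty$.
\end{thm}

Together the three theorems give the following classification.

\begin{thm}
Let $d\ge2$, $p>1$, $(d-2)p<d+2$ and $0<\gamma\le1$. Problem \eqref{LE} has an
a priori bound in every bounded $C^\gamma$ domain of $\R^d$ if and only if
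$d=2$ or $\gamma>1/2$.
\end{thm}

Informally, the exponent arises as follows. A $C^\gamma$ boundary pushes a peak
of width $\ell$ inward with a force of order at least $\ell^{1/\gamma-2}$ times
the energy of the peak. A Rellich identity bounds the total force by a constant
times the total energy. For $\gamma>1/2$ this rules out narrow peaks. For
$\gamma=1/2$ the force can be balanced by the tendency of a ring to contract.

Section \ref{S2} collects facts about heat kernels and proves the Rellich
inequality. Section \ref{S3} contains the gradient lower bound. Theorems
\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and
\ref{S6}. Constants in statements are numbered $C_1,C_2,\dots$, while $c$ and
$C$ are positive constants that may change from line to line. Unless we say
otherwise, they do not depend on the solution.

\section{Preliminaries}\label{S2}

Let $k(t,x,y)=(4\pi t)^{-d/2}\exp(-|x-y|^2/(4t))$, and let $P_t$ be the heat
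semigroup. Let $\P^t_{x,y}$ be the law of the corresponding Brownian bridge
$X=(X_s)_{0\le s\le t}$ from $x$ to $y$. We write $X\subset U$ if the whole path
lies in $U$. For any open set $U$, the function
$$
k_U(t,x,y):=k(t,x,y)\,\P^t_{x,y}(X\subset U)
$$
is the kernel of the semigroup $P^U_t$ of the form
$\EE(\varphi,\xi)=\int\nabla\varphi\cdot\nabla\xi$ on $H^1_0(U)$; see
\cite[Chapter 1]{Sz}. The Green function of a bounded $U$ is
$G_U=\int_0^\infty k_U\,dt$. By the spectral theorem and Jensen's inequality,
for $0\ne\varphi\in H^1_0(U)$,
\begin{equation}\label{spec}
\langle P^U_t\varphi,\varphi\rangle\ge
\|\varphi\|_2^2\exp\bigl(-t\|\nabla\varphi\|_2^2/\|\varphi\|_2^2\bigr),
\qquad \|\nabla P^U_t\varphi\|_2\le\|\nabla\varphi\|_2 .
\end{equation}

Let $\Phi$ be the standard normal distribution function. For the bridge, the
Gaussian isoperimetric inequality of Borell and Sudakov--Tsirelson reads as
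follows.

\begin{lemma}[\cite{Bo}]\label{Borell}
Let $\mathcal A$ be an open set of paths from $x$ to $y$. Let $\mathcal A^r$
consist of the paths $X+\varphi$ with $X\in\mathcal A$,
$\varphi\in H^1_0((0,t);\R^d)$ and $\frac12\int_0^t|\varphi'|^2\le r^2$. Then
$$
\P^t_{x,y}(\mathcal A^r)\ge\Phi\bigl(\Phi^{-1}(\P^t_{x,y}(\mathcal A))+r\bigr).
$$
\end{lemma}

From here to the end of Section \ref{S5}, Assumption 1 holds and $D$ is a
bounded domain with continuous boundary. For a solution $(u,v)$ put
$\mu:=f(v)1_D$ and $\nu:=g(u)1_D$. Then
\begin{equation}\label{rep}
u=G_D\mu=P^D_tu+\int_0^tP^D_s\mu\,ds .
\end{equation}
Let $0\le\eta\in C_c^\infty(\R^d)$. Testing the equation with $\eta^2u$, and
with $\eta\min\{u/\delta,1\}$ as $\delta\downarrow0$, gives
\begin{equation}\label{cacc}
\int\eta^2|\nabla u|^2\le4\int u^2|\nabla\eta|^2+2\int\eta^2u\mu,
\qquad -\Delta u\le\mu\ \hbox{ in }\mathcal D'(\R^d).
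\end{equation}
The same statements hold for $v$ and $\nu$.

Cover $\partial D$ by finitely many balls $B(z_i,r_i)$ such that $D$ coincides in
$B(z_i,6r_i)$ with an epigraph of modulus $\omega$. Choose
$\phi_i\in C_c^\infty(B(z_i,5r_i))$ with $0\le\phi_i\le1$ and $\phi_i=1$ on
$B(z_i,4r_i)$. In the coordinates of the $i$th chart, set
$$
T_{i,\tau}(x):=x+\tau\phi_i(x)e,\qquad D_{i,\tau}:=T_{i,\tau}(D).
$$
For small $\tau>0$ the map $T_{i,\tau}$ is a diffeomorphism of $\R^d$ and
$D_{i,\tau}\subset D$. Moreover $D_{i,\tau}\cap B(z_i,3r_i)$ lies in the $i$th
epigraph translated by $\tau e$.

The next lemma is a form of the Hadamard and Rellich identities that involves no
boundary integral. Translations were used for related purposes by Esteban and
Lions \cite{EL} and, in localized form, by Savar\'e \cite{Sa}.

\begin{lemma}\label{Rellich}
There is a constant $C_2$ such that, for every solution and every $i$,
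$$
\limsup_{\tau\downarrow0}\frac1\tau\bigl\langle(G_D-G_{D_{i,\tau}})\mu,\nu\bigr\rangle
\le C_2\int_D\bigl(1+|\nabla u||\nabla v|+u^{q+1}+v^{p+1}\bigr).
$$
\end{lemma}

\begin{proof}
We drop the index $i$. In this proof the $O(\cdot)$ terms may depend on the
solution. Put $u_\tau=u\circ T_\tau^{-1}$ and $u^\tau=G_{D_\tau}\mu$, which both
belong to $H^1_0(D_\tau)$. Define $v_\tau$ and $v^\tau$ likewise. For
$\xi\in H^1_0(D_\tau)$, a change of variables gives
$$
\EE(u_\tau,\xi)=\EE(u,\xi\circ T_\tau)+O(\tau)\|\nabla\xi\|_2
=\int\mu\xi+O(\tau)\|\nabla\xi\|_2 ,
$$
because $\|\xi\circ T_\tau-\xi\|_2\le C\tau\|\nabla\xi\|_2$. Hence
$\|\nabla(u_\tau-u^\tau)\|_2=O(\tau)$, and similarly for $v$. Expanding
$\EE(u_\tau-u^\tau,v_\tau-v^\tau)=O(\tau^2)$ yields
$$
\langle G_{D_\tau}\mu,\nu\rangle=\int\nu u_\tau+\int\mu v_\tau-\EE(u_\tau,v_\tau)+O(\tau^2).
$$
Also $\langle G_D\mu,\nu\rangle=\int\nu u=\int\mu v=\EE(u,v)$. Therefore
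$$
\langle(G_D-G_{D_\tau})\mu,\nu\rangle
=\EE(u_\tau,v_\tau)-\EE(u,v)+\int\nu(u-u_\tau)+\int\mu(v-v_\tau)+O(\tau^2).
$$
Changing variables again,
$|\EE(u_\tau,v_\tau)-\EE(u,v)|\le C\tau\int|\nabla u||\nabla v|$. Since
$(u-u_\tau)/\tau\to\phi\,\partial_du$ in $L^2$,
$$
\frac1\tau\int\nu(u-u_\tau)\to\int\phi\,g(u)\,\partial_du
=-\int\partial_d\phi\int_0^ug(t)\,dt\,dx\le C\int_D(1+u^{q+1}).
$$
The term with $\mu$ is treated in the same way.
\end{proof}

\section{Gradient lower bound for the heat kernel}\label{S3}

Fix an epigraph $\Omega=\Omega_\Gamma$, numbers $\rho\ge3$ and $\tau>0$, and
open sets $U'\subset U$ with
\begin{equation}\label{loc}
U\cap B_\rho=\Omega\cap B_\rho,\qquad U'\cap B_\rho\subset\Omega+\tau e .
\end{equation}
Since $k_{\Omega+\tau e}(t,x,y)=k_\Omega(t,x-\tau e,y-\tau e)$, the quotient
$(k_U-k_{U'})/\tau$ is a localized difference quotient for
$(\partial_{x_d}+\partial_{y_d})k_\Omega$. In this section constants depend only
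on $d$.

\begin{lemma}[One-sided Harnack inequality]\label{Harnack}
There is $C_3>0$ such that for $t\in[1,2]$, $\sigma\in[0,1]$ and $x,y\in B_1$,
$$
k_U(t,x+\sigma e,y)\ge C_3\,k_{U\cap B_1}(t,x,y).
$$
\end{lemma}

\begin{proof}
If $X$ is a Brownian bridge from $x$ to $y$, then $X_s+\sigma(1-s/t)e$ is one
from $x+\sigma e$ to $y$. If $X\subset U\cap B_1$, the lifted path lies in
$\Omega\cap B_2\subset U$. Finally, $k(t,x+\sigma e,y)\ge c\,k(t,x,y)$ in the
given range.
\end{proof}

Define the clearance of a path above the graph by
$$
Z(X):=\min_{0\le s\le t}\bigl((X_s)_d-\Gamma(\tilde X_s)\bigr).
$$
Thus $X\subset\Omega+\sigma e$ if and only if $Z(X)>\sigma$.

\begin{lemma}\label{shift}
If $\tau\le h<\rho/2$, then for all $t>0$ and $x,y\in\R^d$,
$$
\frac1\tau\int_0^{2h}(k_U-k_{U'})(t,x+\sigma e,y+\sigma e)\,d\sigma
\ge k(t,x,y)\,\P^t_{x,y}\bigl(X\subset B_{\rho-2h},\ -h<Z\le0\bigr).
$$
\end{lemma}

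\begin{proof}
A path in $B_\rho$ with $0<Z\le\tau$ is contained in $U$ but not in $U'$.
Translating the bridge by $\sigma e$, we see that the integrand is at least
$$
k(t,x,y)\,\P^t_{x,y}\bigl(X\subset B_{\rho-2h},\ 0<Z+\sigma\le\tau\bigr).
$$
If $-h<Z\le0$, the set of $\sigma\in[0,2h]$ with $0<Z+\sigma\le\tau$ has measure
$\tau$. Now apply Fubini's theorem.
\end{proof}

\begin{thm}\label{grad}
Let $0<\eps\le1/4$ and $\tau\le1/2$. Suppose that
$|\Gamma(\tilde x)-\Gamma(\tilde y)|\le1/4$ whenever
$|\tilde x-\tilde y|\le\eps$. There are $C_4,C_5>0$ such that for $t\in[3,4]$ and
$x,y\in B_1$,
$$
\frac1\tau\int_0^1(k_U-k_{U'})(t,x+\sigma e,y+\sigma e)\,d\sigma
\ge C_4\,\eps\,k_U(t,x,y)\,(k-k_U)(t,x,y)-C_5\exp(-C_4\rho^2).
$$
\end{thm}

\begin{proof}
Write $\P=\P^t_{x,y}$ and $\pi_0=\P(Z>0)$. If $\varphi$ is as in Lemma
\ref{Borell} with $r=\eps/3$, then $\|\varphi\|_\infty\le\sqrt{2t}\,r\le\eps$.
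Hence $Z(X+\varphi)\ge Z(X)-1/2$, and Lemma \ref{Borell} gives
$$
\P(Z>-1/2)\ge\Phi\bigl(\Phi^{-1}(\pi_0)+\eps/3\bigr).
$$
The derivative of $\log(\Phi/(1-\Phi))$ is bounded below on $\R$ by some
$c_0>0$. With $\lambda=\exp(c_0\eps/3)$, it follows that
$$
\P(-1/2<Z\le0)\ge\frac{\lambda\pi_0}{1-\pi_0+\lambda\pi_0}-\pi_0
\ge(1-\lambda^{-1})\pi_0(1-\pi_0)\ge c\,\eps\,\pi_0(1-\pi_0).
$$
By \eqref{loc},
$|\pi_0-k_U/k|\le\P(X\not\subset B_{\rho-1})\le C\exp(-c\rho^2)$. Since
$k(t,x,y)\le1$, the theorem follows from Lemma \ref{shift} with $h=1/2$.
\end{proof}

\section{A priori bounds}\label{S4}

Put
$$
a:=\frac{2(p+1)}{pq-1},\qquad b:=\frac{2(q+1)}{pq-1},\qquad \kappa:=a+b+2-d .
$$
Then $bp=a+2$ and $aq=b+2$, and the last inequality in Assumption 1 says that
$\kappa>0$. For a solution $(u,v)$ let $m:=\max\{u^{1/a},v^{1/b}\}$.

Call a dyadic cube $Q$ of side $\ell(Q)\le1$ \emph{active} if
$m(x_Q)>1/\ell(Q)$ for some point $x_Q$ of the concentric cube $3Q$. We fix one
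such point. There are finitely many active cubes, because $m$ is bounded and
vanishes off $D$. Set
$$
\MM:=\sum_{Q\ {\rm active}}\ell(Q)^{-\kappa}.
$$
For $K\ge4$, an active cube $Q$ is a \emph{$K$-peak} if $m\le2/\ell(Q)$ on
$B(x_Q,K\ell(Q))$. In that case we put $B_Q:=B(x_Q,K\ell(Q)/2)$. Part (ii) below
is a counting version of the doubling lemma of \cite{PQS}.

\begin{lemma}\label{count}
There are constants $C_6$ and $C_7=C_7(d,\kappa,K)$ with the following
properties.
\begin{itemize}
\item[\rm(i)] $\int_D(1+|\nabla u||\nabla v|+u^{q+1}+v^{p+1})\le C_6(1+\MM)$.
\item[\rm(ii)] $\MM\le C_7\sum\ell(Q)^{-\kappa}$, where the sum is over the
$K$-peaks. No point lies in more than $C_7$ of the balls $B_Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $Q$ is inactive with side $\ell\le1$, then $u\le\ell^{-a}$ and
$v\le\ell^{-b}$ on $3Q$. So $\mu\le C\ell^{-a-2}$ and $\nu\le C\ell^{-b-2}$
there. By \eqref{cacc},
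$$
\int_Q|\nabla u|^2\le C\ell^{d-2-2a},\qquad \int_Q|\nabla v|^2\le C\ell^{d-2-2b}.
$$
Hence $Q$ contributes at most $C\ell^{-\kappa}$ to the integral in (i). The
maximal inactive cubes of side at most $1$ tile $\R^d$. Each is a unit cube or a
child of an active cube, and boundedly many unit cubes meet $D$. This proves
(i).

(ii) Suppose $Q$ is active but is not a $K$-peak. Then $m(y)>2/\ell(Q)$ for some
$y\in B(x_Q,K\ell(Q))$. The dyadic cube $Q'\ni y$ of side $\ell(Q)/2$ is active,
and $|x_{Q'}-x_Q|\le(K+\sqrt d)\ell(Q)$. Repeating this step, we pass from any
active $Q$ to a $K$-peak $Q^*$ with
$$
\ell(Q^*)\le\ell(Q),\qquad |x_{Q^*}-x_Q|\le2(K+\sqrt d)\ell(Q).
$$
For each $j\ge0$, a given $Q^*$ is reached from at most $C(d,K)$ cubes of side
$2^j\ell(Q^*)$. Summing $2^{-j\kappa}$ over $j$ gives the first claim.

If $Q$ and $Q'$ are $K$-peaks with $\ell(Q')\le\ell(Q)/2$, then
$m(x_{Q'})>2/\ell(Q)$. So $|x_Q-x_{Q'}|\ge K\ell(Q)$ and
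$B_Q\cap B_{Q'}=\emptyset$. Thus only balls of equal size can meet, which gives
the second claim.
\end{proof}

For a $K$-peak $Q$ of side $\ell$ define
$$
\FF(Q):=\ell^\kappa\max_i\,\liminf_{\tau\downarrow0}\frac1\tau
\iint_{B_Q\times B_Q}(G_D-G_{D_{i,\tau}})(x,y)\,\mu(x)\nu(y)\,dx\,dy .
$$

\begin{lemma}\label{reduce}
Suppose that, for some $K\ge4$, we have $\FF(Q)\to\infty$ as $\ell(Q)\to0$,
uniformly over all $K$-peaks of all solutions. Then the solutions of
\eqref{sys} are uniformly bounded.
\end{lemma}

\begin{proof}
The integrand in $\FF$ is non-negative. Hence Lemmas \ref{Rellich} and
\ref{count} give $\sum\FF(Q)\ell(Q)^{-\kappa}\le C(1+\MM)$, where the sum is over
the $K$-peaks. Given $N$, choose $\ell_N$ so that $\FF(Q)\ge N$ when
$\ell(Q)\le\ell_N$. The number of active cubes of side larger than $\ell_N$ is
bounded in terms of $D$ and $\ell_N$. So Lemma \ref{count}(ii) yields
$$
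\MM\le\frac CN(1+\MM)+C(\ell_N).
$$
Since $\MM<\infty$, taking $N=2C$ gives a uniform bound for $\MM$. Finally, if
$m(x)>2^j$ with $j\ge0$, the dyadic cube of side $2^{-j}$ containing $x$ is
active, and so $2^{j\kappa}\le\MM$.
\end{proof}

We now rescale around a $K$-peak $Q$ of side $\ell$. Put
$$
\hat u(y)=\ell^au(x_Q+\ell y),\qquad \hat v(y)=\ell^bv(x_Q+\ell y),
$$
$$
\hat D=\ell^{-1}(D-x_Q),\qquad \hat D_{i,\tau}=\ell^{-1}(D_{i,\ell\tau}-x_Q).
$$
The new right-hand sides are $\hat\mu=f_\ell(\hat v)1_{\hat D}$ and
$\hat\nu=g_\ell(\hat u)1_{\hat D}$. Here
$f_\ell(t)=\ell^{bp}f(\ell^{-b}t)\to t^p$ and
$g_\ell(t)=\ell^{aq}g(\ell^{-a}t)\to t^q$ as $\ell\to0$, locally uniformly on
$[0,\infty)$. We have
\begin{equation}\label{Fscaled}
\ell\,\FF(Q)=\max_i\,\liminf_{\tau\downarrow0}\frac1\tau
\iint_{B_{K/2}\times B_{K/2}}(G_{\hat D}-G_{\hat D_{i,\tau}})(x,y)\,
\hat\mu(x)\hat\nu(y)\,dx\,dy .
\end{equation}
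If $x_Q\in B(z_i,2r_i)$, we say that $Q$ \emph{lies in chart} $i$, and we use the
axes of that chart. Then, for small $\tau$, \eqref{loc} holds with $U=\hat D$,
$U'=\hat D_{i,\tau}$, $\rho=r_i/\ell$ and a function $\Gamma$ of modulus
$t\mapsto\omega(\ell t)/\ell$.

On $B_K$ the functions $\hat u,\hat v,\hat\mu,\hat\nu$ are bounded independently
of $K$ and $\ell$. One of $\hat u(0)$, $\hat v(0)$ exceeds $1$. By \eqref{cacc}
and the mean value inequality, there is therefore a constant $r_*\in(0,1/2)$ such
that
\begin{equation}\label{mean}
\max\Bigl\{\int_{B_{r_*}}\hat u,\ \int_{B_{r_*}}\hat v\Bigr\}\ge\tfrac12|B_{r_*}| .
\end{equation}

The next lemma says that a peak feels the boundary at its own scale. It is the
only place where Assumption 2 is used.

\begin{lemma}\label{hit}
Under Assumption 2 there is $K\ge4$ such that every $K$-peak of side
$\ell\le1/K$ satisfies
$$
\iint_{B_K\times B_K}(k-k_{\hat D})(1,x,y)\,dx\,dy\ge1/K .
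$$
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for each $K=n\ge4$. Denote the rescaled
objects by $D_n,u_n,v_n,\mu_n,\nu_n$. Since
$1-P_1^{D_n}1(x)=\int(k-k_{D_n})(1,x,y)\,dy$, we have
\begin{equation}\label{nohit}
1-P^{D_n}_11\to0\quad\hbox{in }L^1_{\rm loc}(\R^d).
\end{equation}
By \eqref{cacc}, $u_n$ and $v_n$ are bounded in $H^1_{\rm loc}(\R^d)$. Along a
subsequence they converge a.e. to bounded functions $U,V\ge0$. Then
$\mu_n\to V^p$ and $\nu_n\to U^q$ a.e., with local uniform bounds. By
\eqref{cacc} again, $-\Delta U\le V^p$.

For the reverse inequality let $0\le\eta\in C_c^\infty(\R^d)$. If $\xi\ge0$,
$s\le1$ and $R>0$, then
$$
\langle\eta,P_s^{D_n}\xi\rangle\ge\langle\eta,P_s(\xi1_{B_R})\rangle
-\Bigl(\sup_{B_R}\xi\Bigr)\langle\eta,1-P_1^{D_n}1\rangle .
$$
Insert this in \eqref{rep}, with $\xi=u_n$ and $\xi=\mu_n$. Let $n\to\infty$,
using \eqref{nohit}, and then let $R\to\infty$. We get
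$$
\langle\eta,U\rangle\ge\langle\eta,P_tU\rangle+\int_0^t\langle\eta,P_sV^p\rangle\,ds,
\qquad 0<t\le1 .
$$
Dividing by $t$ and letting $t\downarrow0$ gives $-\Delta U\ge V^p$.

Thus $-\Delta U=V^p$ in $\R^d$, and likewise $-\Delta V=U^q$. This solution is
classical by elliptic regularity and non-trivial by \eqref{mean}. Both
components are positive by the strong maximum principle. This contradicts
Assumption 2.
\end{proof}

\begin{lemma}\label{mass}
There is $C_8\ge1$ with the following property. If a $K$-peak lies in a chart and
its side is small enough, then there is $0\le\chi\in H^1_0(\hat D\cap B_1)$ such
that $\int\chi\ge1/C_8$, $\|\chi\|_\infty+\|\nabla\chi\|_2\le C_8$ and
$$
\min\{\hat\mu,\hat\nu\}(x+\sigma e)\ge\chi(x)/C_8
\qquad\hbox{for }x\in B_1,\ \sigma\in[0,1].
$$
\end{lemma}

\begin{proof}
By symmetry we may assume that $\hat u$ realizes the maximum in \eqref{mean}. Let
$O=\hat D\cap B_1$. Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and
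$\eta=1$ on $B_{1/2}$, and put $\varphi=\eta(\hat u-1/4)_+\in H^1_0(O)$. By
\eqref{mean} and \eqref{cacc}, $\int\varphi\ge c$ and
$\|\varphi\|_\infty+\|\nabla\varphi\|_2\le C$. Moreover $\hat u\ge\varphi$, and
$\hat\nu\ge c\varphi$ if $\ell$ is small.

Let $\psi=\int_1^2P^O_t\varphi\,dt$. By \eqref{spec},
$\|\psi\|_\infty+\|\nabla\psi\|_2\le C$ and $\langle\psi,\varphi\rangle\ge c$. So
$\int\psi\ge2c_1|B_1|$ for a constant $c_1>0$. Put $\chi=(\psi-c_1)_+$. Then
$\int\chi\ge c_1|B_1|$.

By \eqref{rep} we have $\hat u\ge P_t^{\hat D}\varphi$ for all $t$. Also
$\hat v=G_{\hat D}\hat\nu\ge c\int_1^2P^{\hat D}_t\varphi\,dt$. Lemma
\ref{Harnack} now gives
$$
\min\{\hat u,\hat v\}(x+\sigma e)\ge c\,\psi(x)\ge c\,c_1
\qquad\hbox{whenever }\chi(x)>0 .
$$
For small $\ell$, both $\hat\mu$ and $\hat\nu$ are therefore bounded below by a
positive constant at these points. As $\chi\le C$, the lemma follows.
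\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Take $K$ from Lemma \ref{hit}. We verify the hypothesis of Lemma \ref{reduce}.
Fix $N\ge1$, and let $Q$ be a $K$-peak of small side $\ell$. The constants below
do not depend on $N$.

If $B_R\subset\hat D$, the integral in Lemma \ref{hit} is at most the same
integral for $B_R$, which tends to $0$ as $R\to\infty$. Hence
$\dist(x_Q,\partial D)\le C\ell$, and $Q$ lies in some chart $i$.

Let $t\in[3,4]$ and $s=(t-1)/2$. As kernels,
$P_t-P_t^{\hat D}\ge P_s(P_1-P_1^{\hat D})P_s$. So Lemma \ref{hit} gives
\begin{equation}\label{kill}
(k-k_{\hat D})(t,x,y)\ge c\qquad\hbox{for }x,y\in B_1 .
\end{equation}

Put $\eps=N\ell$. Since $\omega(N\ell^2)/\ell\to0$ as $\ell\to0$, Theorem
\ref{grad} applies once $\ell$ is small in terms of $N$. By Lemma \ref{mass}, for
each $\sigma\in[0,1]$ the double integral in \eqref{Fscaled} is at least
$$
c\int_3^4\iint(k_{\hat D}-k_{\hat D_{i,\tau}})(t,x+\sigma e,y+\sigma e)\,
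\chi(x)\chi(y)\,dx\,dy\,dt .
$$
Average over $\sigma$, and use Theorem \ref{grad}, \eqref{kill} and
\eqref{spec}. This gives
$$
\ell\,\FF(Q)\ge c\,\eps\int_3^4\langle P^{\hat D}_t\chi,\chi\rangle\,dt-C\exp(-c/\ell^2)
\ge cN\ell-C\exp(-c/\ell^2).
$$
Thus $\FF(Q)\ge cN/2$ for all sufficiently small $\ell$. As $N$ is arbitrary,
Lemma \ref{reduce} applies. \qed

\section{Planar domains}\label{S5}

In this section $d=2$, $f(t)=g(t)=t^p$ and $u=v$. We use the notation of Section
\ref{S4}. The new feature is that a narrow vertical channel is closed on both
sides, so the method of moving planes excludes peaks in it.

\begin{lemma}\label{plane}
There is $K\ge4$ such that $\ell\,\FF(Q)\ge1/K$ for every $K$-peak $Q$ of side
$\ell\le1/K$.
\end{lemma}

\begin{proof}
Otherwise there are $n$-peaks $Q_n$ of sides $\ell_n\le1/n$ with
$\ell_n\FF(Q_n)\to0$. Let $u_n$ and $D_n$ be the rescaled solutions and domains.
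We pass to subsequences freely. The distances $\dist(0,\partial D_n)$ are
bounded, since otherwise $u_n$ would converge to a positive solution in $\R^2$.
So all $Q_n$ lie in one chart, and $D_n$ coincides with an epigraph
$\Omega_n=\Omega_{\Gamma_n}$ in balls whose radii tend to infinity.

If $z\in\Omega_n^c$, the half-line below $z$ lies in $\Omega_n^c$. Use polar
coordinates $(r,\vartheta)$ at $z$, with $\vartheta\in(-\pi,\pi)$ measured from
$e$. In the slit unit disc the function $r^{1/4}\cos(\vartheta/3)$ is at least
$r^{1/4}/2$, and its Laplacian is at most $-c$. By comparison,
$u_n(x)\le C|x-z|^{1/4}$ in $B(z,1)$, for $z$ in a fixed bounded set and $n$
large. Together with interior estimates, this makes the $u_n$ locally
equicontinuous.

We may therefore assume that $u_n\to U$ locally uniformly, and that
$\Omega_n^c$ converges in the sense of Kuratowski to a closed set $F$. The limit
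$U$ is bounded, vanishes on $F$, solves $-\Delta U=U^p$ off $F$, and has
$U(0)\ge1$. Let $O$ be the component of $F^c$ that contains $0$. Then $U>0$ in
$O$, and $O$ is invariant under upward translations.

\smallskip
\emph{Case 1: $O$ is also invariant under downward translations.} Then
$O=(\alpha_1,\alpha_2)\times\R$. There is no bounded positive solution in the
plane, or in a half-plane with zero boundary values \cite{Da}. So $\alpha_1$ and
$\alpha_2$ are finite.

Fix $H>0$. Since $(\alpha_j,H+1)\in F$, there are $\alpha_{j,n}\to\alpha_j$ with
$\Gamma_n(\alpha_{j,n})>H$ for $j=1,2$ and large $n$. For $t\le H$ put
$$
\Sigma_t=\{x:\alpha_{1,n}<x_1<\alpha_{2,n},\ \Gamma_n(x_1)<x_2<t\}.
$$
In the original variables, these sets and their reflections in $\{x_2=t\}$ lie
within $C(\ell_n+\omega(C\ell_n))$ of $x_{Q_n}$, where $C$ depends on $H$ and
$O$. So for large $n$ they lie in the chart.

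The function $u_n(x_1,2t-x_2)-u_n(x)$ solves a linear equation with bounded
potential in $\Sigma_t$. It vanishes on $\{x_2=t\}$. It is positive on the rest
of $\partial\Sigma_t$, which lies on the graph and meets the boundary of every
component of $\Sigma_t$. The moving plane argument of \cite{BN}, based on the
maximum principle in sets of small measure, shows that it is positive in
$\Sigma_t$ for all $t\le H$. By Hopf's lemma, $\partial_2u_n>0$ in $\Sigma_H$.

Thus the linearized equation has a positive solution in $\Sigma_H$, and so
$$
\int|\nabla\xi|^2\ge p\int u_n^{p-1}\xi^2\qquad\hbox{for }\xi\in C_c^\infty(\Sigma_H).
$$
Letting $n\to\infty$ and then $H\to\infty$, we get the same inequality for $U$ and
all $\xi\in H^1_0(O)$. Take $\xi=U\eta$ with $\eta=(1-|x_2|/R)_+$. Then
$$
(p-1)\int_OU^{p+1}\eta^2\le\int_OU^2|\nabla\eta|^2\le C/R .
$$
Letting $R\to\infty$ gives $U=0$ in $O$, a contradiction.

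\smallskip
\emph{Case 2: $O$ is not invariant under downward translations.} Then there is
$z\in F$ with $z+\sigma e\in O$ for all $\sigma>0$. Choose $\delta>0$ so that
$S:=z+[-\delta,\delta]\times[1,6]\subset O$, and put
$S_0:=z+(-\delta,\delta)\times(1,2)$. For large $n$ we have $S\subset\Omega_n$,
and $u_n\ge c$ on $S$.

Let $\mathcal A$ be the set of paths that stay in
$z+(-\delta,\delta)\times(-1,2)$ and contain an arc in $\{x_2<z_2-1/2\}$ joining
$\{x_1<z_1-\delta/2\}$ to $\{x_1>z_1+\delta/2\}$. For endpoints in $S_0$ this is
a non-empty open set of paths, so it has positive probability.

Take $z_n\in\Omega_n^c$ with $z_n\to z$. For large $n$, every path in
$\mathcal A$ meets the half-line below $z_n$, while its translate by $2e$ lies in
$S$. So its clearance above $\Gamma_n$ satisfies $-2<Z\le0$. Also
$S_0+\sigma e\subset S$ for $\sigma\in[0,4]$. Hence \eqref{Fscaled} and Lemma
\ref{shift} with $h=2$ give
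$$
\ell_n\FF(Q_n)\ge c\int_3^4\iint_{S_0\times S_0}k(t,x,y)\,\P^t_{x,y}(\mathcal A)\,dx\,dy\,dt .
$$
The right side is positive and independent of $n$, which is again a
contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} Combine Lemmas \ref{plane} and
\ref{reduce}. \qed

\section{An example at the threshold}\label{S6}

Let $d\ge3$ and $p>1$. The solutions we construct concentrate near spheres inside
a thin rotationally symmetric blade. The balance between the size of the sphere
and a confining effect is of the kind found by Ambrosetti, Malchiodi and Ni
\cite{AMN}. The truncation of the nonlinearity follows del Pino and Felmer
\cite{PF}.

Write $x=(y,z)\in\R^{d-1}\times\R$ and $r=|y|$. Let $r_j=1+2^{-j}$ and
$E=\{1\}\cup\{r_j:j\ge0\}$. For a small $\lambda\in(0,1)$, to be fixed in Lemma
\ref{inactive}, define
$$
w(r):=\lambda\int_1^r\dist(t,E)\,dt,\qquad D:=\{(y,z):1<r<2,\ |z|<w(r)\}.
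$$

\begin{lemma}\label{domain}
$D$ is a bounded $C^{1/2}$ domain and satisfies the exterior cone condition.
\end{lemma}

\begin{proof}
Away from the edge $\{r=1,\ z=0\}$ the boundary is Lipschitz. At the edge, the
complement contains the cylinder $\{r\le1\}$. This gives the exterior cone
condition.

Let $1\le r-h<r\le2$. The interval $(r-h/2,r)$ contains at most one point of $E$.
So it has a subinterval of length $h/4$ that is free of $E$, and
$w(r)-w(r-h)\ge\lambda h^2/64$. Thus $w^{-1}$ is $C^{1/2}$. Near the edge point
$(1,0,\dots,0)$, the domain is given by
$$
y_1>\bigl(w^{-1}(|z|)^2-y_2^2-\dots-y_{d-1}^2\bigr)^{1/2},
$$
which is a $C^{1/2}$ epigraph. The other edge points are obtained by rotation.
\end{proof}

Let $j$ be large and put
$$
\eps:=w(r_j)\le4^{-j},\qquad L:=(\log\eps)^2,\qquad \theta:=\eps^{3/(p-1)},\qquad
\sigma_0:=\frac{(p-1)(d-2)}{2\lambda}.
$$
Below, $o(\cdot)$ refers to $j\to\infty$ with $\lambda$ fixed. All constants,
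including those in $O(\cdot)$, depend only on $d$ and $p$.

Introduce the coordinates $s=\int_{r_j}^rdt/w(t)$ and $\zeta=z/w(r)\in(-1,1)$.
They map the cross-section of $D$ onto a half-strip. We write $\iint$ for
integration in $ds\,d\zeta$, and $w'=dw/dr$. If $u(y,z)=V(s,\zeta)$, then, up to
the common factor $|S^{d-2}|$,
$$
\int_D|\nabla u|^2=\iint\A\nabla V\cdot\nabla V=:\|V\|_\HH^2,\qquad
\eps^{-2}\int_D|u|=\iint|V|\beta ,
$$
where
$$
\A=r^{d-2}\begin{pmatrix}1&-w'\zeta\\-w'\zeta&1+(w'\zeta)^2\end{pmatrix},
\qquad \beta=\eps^{-2}w^2r^{d-2}.
$$
Let $\HH$ be the space of rotationally symmetric functions in $H^1_0(D)$, with
this norm. It is isomorphic to $H^1_0$ of a bounded planar domain, so it embeds
compactly in $L^{p+1}(D)$.

For $|r-r_j|\le2^{-j-2}$ we have $w'(r)=\lambda|r-r_j|$. For large $j$ this range
contains $|r-r_j|\le4\eps L$, and there $w=\eps(1+O(\eps L^2))$. Also
$\partial_s=w\partial_r$ on functions of $r$, and $|w''|\le\lambda$. Hence,
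uniformly on $\{|s|\le3L\}$, we have $\A=I+o(1)$, $\beta=1+o(1)$ and
\begin{equation}\label{coef}
\partial_s\beta=(1+o(1))\,\eps\,(2\lambda|s|+d-2),\qquad
\|\partial_s\A-(d-2)\eps I\|\le(\lambda+o(1))\,\eps\quad\hbox{a.e.}
\end{equation}

Let $W=\{|s|<L\}$. Put $h(s,t)=t_+^p$ if $|s|<L$, and
$h(s,t)=\min\{t_+,\theta\}^p$ otherwise. Let $H(s,t)=(p+1)\int_0^th(s,t')\,dt'$.
Define
$$
\Pi_1(V)=\iint_WsV_+^{p+1},\qquad \Pi_2(V)=-\iint_W(s+\sigma_0)V_+^{p+1},
$$
$$
J(V)=\iint H(s,V)\beta-L^{-2}\bigl((\Pi_1(V))_+^2+(\Pi_2(V))_+^2\bigr).
$$
The functional $J$ is $C^1$ and weakly sequentially continuous on $\HH$. Let $V$
maximize it on the closed unit ball, and put $M:=\iint_WV_+^{p+1}$. Let
$S_p\in(0,\infty)$ be the supremum of $\iint|\xi|^{p+1}$ over
$\xi\in H^1_0(\R\times(-1,1))$ with $\|\nabla\xi\|_2\le1$.

\begin{lemma}\label{ELeq}
We have $M\to S_p$, $(\Pi_1)_++(\Pi_2)_+=o(L)$ and $V\ge0$. There is
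$\Lambda=1/S_p+o(1)$ such that
\begin{equation}\label{eq}
-\operatorname{div}(\A\nabla V)=\Lambda\tilde\beta\,h(s,V),\qquad
\tilde\beta:=\beta-2L^{-2}\bigl((\Pi_1)_+s-(\Pi_2)_+(s+\sigma_0)\bigr)1_W .
\end{equation}
\end{lemma}

\begin{proof}
Fixed compactly supported test functions show that $J(V)\ge S_p-o(1)$. Let
$\eta(s)$ be the piecewise linear cutoff that equals $1$ for $|s|\le2L$ and $0$
for $|s|\ge3L$. By Poincar\'e's inequality in $\zeta$,
\begin{equation}\label{cut}
\|\nabla(\eta V)\|_2\le1+o(1).
\end{equation}
So $M\le S_p+o(1)$. By Poincar\'e's inequality in $D$,
\begin{equation}\label{out}
\theta^p\iint|V|\beta\le C\theta^p\eps^{-2}=o(1).
\end{equation}
Hence $\iint H(s,V)\beta=M+o(1)$. The first two assertions follow, and they give
$\tilde\beta=1+o(1)$ on $W$.

By maximality, $J'(V)=\Lambda'(V,\cdot)_\HH$ for some $\Lambda'\ge0$, and
$\Lambda'=0$ unless $\|V\|_\HH=1$. Here
$J'(V)\xi=(p+1)\iint\tilde\beta\,h(s,V)\xi$. By \eqref{out},
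$J'(V)V\to(p+1)S_p$. Thus $\|V\|_\HH=1$, and \eqref{eq} holds with
$\Lambda=(p+1)/\Lambda'$. The right side of \eqref{eq} is non-negative, so
$V\ge0$.
\end{proof}

Averaging test functions over rotations shows that \eqref{eq} is equivalent to
$-\Delta u=\Lambda\eps^{-2}(\tilde\beta/\beta)h(s,u)$ in $D$. We next show that
neither the truncation nor the penalty has any effect.

\begin{lemma}\label{decay}
For large $j$ there is $s_*\in[-L/4,L/4]$ such that
\begin{equation}\label{exp}
\iint_{|s-t|<1}|\nabla V|^2+\sup_{|s-t|<1/2}V\le C\exp(-c|t-s_*|)
\qquad\hbox{for }|t|\le L .
\end{equation}
Moreover $V\le\theta$ off $W$, so that $h(s,V)=V^p$ everywhere.
\end{lemma}

\begin{proof}
Let $\xi$ vanish on $\{\zeta=\pm1\}$, and let $T$ be an interval of length at
least $1$. Summing Sobolev's inequality over unit intervals gives
\begin{equation}\label{sob}
\iint_{s\in T}|\xi|^{p+1}\le C\Bigl(\iint_{s\in T}|\nabla\xi|^2\Bigr)^{(p+1)/2}.
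\end{equation}
Maximizing sequences for $S_p$ are precompact in $H^1$ up to translations in $s$.
This is the standard concentration-compactness argument \cite{Li}: summing over
unit intervals yields translates with a non-zero weak limit, and the Brezis--Lieb
lemma excludes splitting because $p>1$.

By \eqref{cut} and Lemma \ref{ELeq}, the functions $\eta V$, once normalized,
form such a sequence. So for each $\delta\in(0,1)$ there is $R\ge1$ such that, for
large $j$ and some $s_*=s_*(j)$,
\begin{equation}\label{tight}
\iint_{|s-s_*|>R}|\nabla(\eta V)|^2\le\delta .
\end{equation}
Since precompactness holds for all maximizing sequences, a diagonal argument
shows that $R$ can be chosen to depend only on $p$ and $\delta$. We will fix
$\delta$ small, depending only on $p$.

By \eqref{sob} and \eqref{tight}, the region $|s-s_*|>R$ contributes at most
$C\delta$ to $M$. Hence $|s_*|\le L+R$ and $|\Pi_1-s_*M|\le CR+C\delta L$. Also
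$\Pi_1=o(L)$, by Lemma \ref{ELeq} and the identity $\Pi_1+\Pi_2=-\sigma_0M$. So
$|s_*|\le L/4$ if $\delta$ is small and $j$ is large.

Write $\EE_T=\iint_{s\in T}|\nabla V|^2$, and let $T^+$ be the $1$-neighborhood
of the interval $T$. Suppose that $T^+\subset\{|s-s_*|>R,\ |s|<2L\}$. Test
\eqref{eq} with $V$ times a cutoff that equals $1$ on $T$ and vanishes off $T^+$.
By \eqref{sob}, \eqref{tight} and Poincar\'e's inequality,
$$
\EE_T\le C(\EE_{T^+}-\EE_T)+C\delta^{(p-1)/2}\EE_{T^+}.
$$
For small $\delta$ this gives $\EE_T\le\frac{C+1/2}{C+1}\EE_{T^+}$. Starting from
$T=(t-1,t+1)$ with $|t|\le L$, we can iterate at least $\frac12|t-s_*|-R-2$
times. This proves the gradient bound in \eqref{exp}. The supremum bound follows
from local boundedness for \eqref{eq} up to the sides $\{\zeta=\pm1\}$. Indeed,
on $\{s\in T\}$ the $L^2$ norm of the right side of \eqref{eq} is at most
$C\EE_T^{p/2}$.

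In particular $V\le C\exp(-cL)\le\theta/2$ near $\{|s|=L\}$. In the part of $D$
where $|s|>L$ we have $-\Delta u\le\Lambda\eps^{-2}\theta^p=\Lambda\eps\theta$.
The maximum principle gives $u\le\theta/2+C\eps\theta\le\theta$ there.
\end{proof}

\begin{lemma}\label{inactive}
If $\lambda=\lambda(d,p)$ is small enough, then $\Pi_1\le0$ and $\Pi_2\le0$ for
all large $j$.
\end{lemma}

\begin{proof}
Let $\sigma=\Pi_1/M$, so that $\Pi_2=M(-\sigma_0-\sigma)$. We must show that
$-\sigma_0\le\sigma\le0$. By \eqref{exp}, $\iint_W|s-s_*|V^{p+1}\le C$. Hence
$|\sigma-s_*|\le C$ and
\begin{equation}\label{bary}
\iint_W|s|V^{p+1}=M(|\sigma|+O(1)).
\end{equation}

Let $\eta_1(s)$ be a cutoff with bounded derivative that equals $1$ for
$|s|\le L-2$ and $0$ for $|s|\ge L-1$. By \eqref{exp}, all the errors it produces
are $O(\exp(-cL))=o(\eps)$. Testing \eqref{eq} with $\eta_1V$ gives
$\iint_W|\nabla V|^2=\Lambda M+o(1)\to1$.

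Since $\A$ is Lipschitz, $V$ is locally in $H^2$ up to $\{\zeta=\pm1\}$. So
$\eta_1\partial_sV$ is also a test function. Integrating by parts in $s$ gives
$$
\frac{p+1}2\iint_W(\partial_s\A)\nabla V\cdot\nabla V
=\Lambda\iint_W(\partial_s\tilde\beta)V^{p+1}+o(\eps).
$$
Insert \eqref{coef}, \eqref{bary} and the definition of $\tilde\beta$, and divide
by $\eps$. With $n_0:=(p-1)(d-2)/2=\lambda\sigma_0>0$, we obtain
\begin{equation}\label{bal}
\frac{2\Lambda M^2}{\eps L^2}\bigl(\sigma_+-(-\sigma_0-\sigma)_+\bigr)
=(2+o(1))\lambda|\sigma|-n_0+O(\lambda)+o(1).
\end{equation}
Fix $\lambda$ so small that the term $O(\lambda)$ is at most $n_0/4$ in absolute
value, and let $j$ be large.

If $\sigma<-\sigma_0$, the left side of \eqref{bal} is negative, while the right
side is at least $n_0/2$. If $\sigma>0$, then \eqref{bal} gives
$$
\Bigl(\frac{2\Lambda M^2}{\eps L^2}-3\lambda\Bigr)\sigma\le-\frac{n_0}2 ,
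$$
which is impossible because $\eps L^2\to0$ and $\Lambda M^2\to S_p$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
Fix $\lambda$ as in Lemma \ref{inactive}. By Lemmas \ref{ELeq}--\ref{inactive},
for large $j$ the function $u(y,z)=V(s,\zeta)$ is a bounded, non-zero,
non-negative solution of $-\Delta u=\Lambda\eps^{-2}u^p$ in $H^1_0(D)$. Hence
$$
u_j:=(\Lambda\eps^{-2})^{1/(p-1)}u
$$
solves \eqref{LE}. It is positive and $C^2$ in $D$, and it is continuous on
$\overline D$ by Lemma \ref{domain}. Finally,
$$
M\le\|V\|_\infty^{p-1}\iint_WV^2\le C\|V\|_\infty^{p-1},
$$
so $\|V\|_\infty\ge c$. Therefore
$\|u_j\|_\infty\ge c\,\eps^{-2/(p-1)}\to\infty$. \qed

\end{document}
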